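# A short proof of the Dieci–Pugliese theorem on loops around a cuspidal point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieci and Pugliese showed that a loop around a generic cuspidal (exceptional) point of a complex matrix family exchanges two eigenvalues, and that the phases gained by the eigenvectors add up to π. They also found the asymptotics of each phase as the loop shrinks. We give a short proof of all these statements, for $C^1$ families of every size. The asymptotics come from differentiating the identity $L(A)v=L(\lambda)v$ once, where $L$ is a Lagrange polynomial. The proof needs no normal form, Jordan chain, left eigenvector or formula for an eigenvector, and it does not pass through the $2\times2$ theorem.

## 1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$. Let $\Omega\subset\mathbb R^2$ be open and convex, and let $A\in C^1(\Omega,\mathbb C^{n\times n})$ with $n\ge2$. Vectors carry the Euclidean norm and matrices the operator norm.

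Following [1, Definition 2.2], a point $\xi_0$ is a *generic cuspidal point* if near $\xi_0$ there is an invertible $C^1$ matrix $T$ with $T^{-1}AT=E\oplus F$, where:

- $E$ is $2\times2$, and its discriminant $\Delta=(\operatorname{tr}E)^2-4\det E$ vanishes at $\xi_0$ and has invertible real derivative there;
- $F$, which is absent if $n=2$, has simple spectrum disjoint from that of $E$.

The proof uses only the characteristic polynomials of these blocks. We translate so that $\xi_0=0$.

Let $B(t)$ be a $C^1$ path of matrices with simple spectrum. A *transported frame* for $B$ is a $C^1$ matrix $V=[v_1,\dots,v_n]$ with $B=V\operatorname{diag}(\lambda_1,\dots,\lambda_n)V^{-1}$ and
$$
\|v_j\|=1,\qquad P_{jj}\in\mathbb R\quad\text{for all }j,\qquad\text{where }P=V^{-1}\dot V. \tag{1}
$$
This is the transport rule of [1], with the constant column lengths set to 1. Any $C^1$ frame of unit eigenvectors becomes transported when each $v_j$ is multiplied by $\exp(-i\int_0^t\operatorname{Im}P_{jj})$.

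**Theorem.** *Suppose that $0\in\Omega$ is a generic cuspidal point and that $A$ has simple spectrum on $\Omega\setminus\{0\}$. Let $\gamma:\mathbb R\to\Omega\setminus\{0\}$ be a $C^1$ loop, $\gamma(t+1)=\gamma(t)$, with odd winding number about $0$, for example a Jordan curve enclosing $0$. For $0<s\le1$, let $V$ be any transported frame for $B(t)=A(s\gamma(t))$. With the columns suitably numbered, the following hold.*

**(a)** *For all $t$,*
$$
\lambda_1(t+1)=\lambda_2(t),\qquad \lambda_2(t+1)=\lambda_1(t),\qquad \lambda_j(t+1)=\lambda_j(t)\quad(j\ge3).
$$

**(b)** *There are real numbers $\alpha_j$, independent of $t$, such that*
$$
V(t)^{-1}V(t+1)=\begin{pmatrix}0&e^{i\alpha_2}\\ e^{i\alpha_1}&0\end{pmatrix}\oplus\operatorname{diag}(e^{i\alpha_3},\dots,e^{i\alpha_n}),
\qquad \sum_{j=1}^n\alpha_j\equiv\pi \pmod{2\pi}.
$$

**(c)** *As $s\to0$, we have $\alpha_j=O(s)$ modulo $2\pi$ for $j\ge3$. Put $\beta=v_1(0)^*v_2(0)$. For a fixed $\eta\in\{i,-i\}$,*
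$$
e^{i\alpha_1}=\eta\,\bar\beta+O(\sqrt s),\qquad e^{i\alpha_2}=\eta\,\beta+O(\sqrt s). \tag{2}
$$
*In particular,*
$$
\alpha_1,\alpha_2=\pm\frac\pi2+O(\sqrt s)\pmod{2\pi},\quad\text{with the same sign for both}, \tag{3}
$$
*if and only if the initial vectors satisfy $\operatorname{Im}\beta=O(\sqrt s)$.*

This contains the main result of [1], both in its $2\times2$ form (Theorems 2.13 and 2.22) and in its $n\times n$ form (Theorem 2.28). The condition on $\beta$ loses nothing. Some choice of initial phases is needed for (3), and Section 4 checks that the choice made in the proofs of [1] satisfies the condition.

## 2. Earlier proofs, and what is new

The exchange of eigenvalues at a branch point is classical [2]. The accompanying sign change of the eigenvectors is well known in physics and was observed in [3]. Three earlier arguments bear directly on the theorem.

- **Dieci and Pugliese [1]** first treat $n=2$. Their phase sum uses Liouville's formula, a periodic-or-unbounded alternative and Hadamard's inequality. Their asymptotics use an integral formula for the phases, evaluated on explicit eigenvectors. The case $n>2$ is then outlined by block decomposition and deformation.

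- **Mailybaev, Kirillov and Seyranian [4]** treat smooth families of any size. They use versal deformation theory to extend the right and left Jordan chains smoothly, express the eigenvectors in these frames, and expand the Berry integral. They obtain the phase $\pi+O(s^2)$ for the doubled loop. Their integrand, taken over a single loop, also leads to (3). This is the shortest earlier route to (3) for general $n$ that I know.

- **Zhang, Cui, Chen, Zhang and Chan [5, Theorem 1.2]** relate the total Berry phase, the parity of the eigenvalue permutation and the winding number of the discriminant. This gives the phase sum in (b).

The difficult part is (c). As stressed in [4], phases are not preserved by a parameter-dependent change of basis. A proof by reduction must therefore construct such a basis, compute in it, and then control its effect on eigenvectors that are becoming linearly dependent.

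The new step here is the lemma below, which replaces all three tasks by one use of the product rule. It works in the original coordinates and treats the coalescing and non-coalescing eigenvectors alike. We never even need to know that $A(0)$ is defective.

The lemma starts from Sylvester's classical formula for an eigenprojection as a polynomial in the matrix, which Graf and Piéchon [6] have used to compute Berry curvature. I have not found the estimate, or this use of it, in the literature. The proofs of (a) and (b) are pared-down forms of the known winding-number and determinant arguments, and I claim no new idea in them.

## 3. The proof

**Lemma.** *Every transported frame for a path $B(t)$ satisfies*
$$
\|\dot v_j+i\omega_jv_j\|\le\frac{(n-1)(2\|B\|)^{n-2}\,\|\dot B\|}{\prod_{k\ne j}|\lambda_j-\lambda_k|},
\qquad\text{where }\ \omega_j=\operatorname{Im}\sum_{k\ne j}\frac{\dot\lambda_j}{\lambda_j-\lambda_k}. \tag{4}
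$$

*Proof.* Fix $j$ and $t_0$. The Lagrange polynomial
$$
L(z)=\prod_{k\ne j}\frac{z-\lambda_k(t_0)}{\lambda_j(t_0)-\lambda_k(t_0)}
$$
does not depend on $t$. At $t_0$, the matrix $L(B)$ fixes $v_j$ and kills every other $v_k$, so it sends $\dot v_j=\sum_kP_{kj}v_k$ to $P_{jj}v_j$. Differentiating $L(B(t))\,v_j(t)=L(\lambda_j(t))\,v_j(t)$ at $t_0$ therefore gives
$$
Rv_j+P_{jj}v_j=L'(\lambda_j)\dot\lambda_j\,v_j+\dot v_j,\qquad R=\frac{d}{dt}L(B(t))\Big|_{t=t_0}.
$$
Here $P_{jj}$ is real and $L'(\lambda_j)\dot\lambda_j$ has imaginary part $\omega_j$. So the vector $x=\dot v_j+i\omega_jv_j$ equals $Rv_j$ plus a real multiple of $v_j$.

Since $\|v_j\|$ is constant, $\operatorname{Re}(x^*v_j)=0$. Hence $\|x\|^2=\operatorname{Re}(x^*Rv_j)$, and so $\|x\|\le\|R\|$. By the product rule and $\|B-\lambda_kI\|\le2\|B\|$, the norm of $R$ is at most the bound in (4). ∎

**Proof of (a).** The matrix $A(s\gamma(t))$ has simple spectrum on the simply connected strip $(0,1]\times\mathbb R$. Its eigenvalues can therefore be labelled as continuous functions $\lambda_j(s,t)$. For fixed $s$, every continuous labelling is a renumbering of this one. We have
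$$
\lambda_j(s,t+1)=\lambda_{\sigma(j)}(s,t)
$$
for a permutation $\sigma$ that is locally constant, hence constant. So it suffices to find $\sigma$ for small $s$.

Choose disjoint closed discs centred at the $n-1$ distinct eigenvalues of $A(0)$. For small $s$, each $\lambda_j$ stays in one disc. One disc contains the two eigenvalues of $E$, which we number $\lambda_1,\lambda_2$. Every other disc contains a single eigenvalue, so $\sigma$ fixes each $j\ge3$.

Put $\delta=\lambda_1-\lambda_2$ and $J=D\Delta(0)$. As $s\to0$, uniformly in $t$,
$$
\delta^2=\Delta(s\gamma(t))=s\,\bigl(J\gamma(t)+o(1)\bigr).
$$
Since $J$ is invertible, the loop $J\gamma$ avoids $0$. Its winding number $m$ equals that of $\gamma$ up to sign, so $m$ is odd. For small $s$, the loop $\delta^2$ also winds $m$ times. Writing $\varphi$ for a continuous argument of $\delta$, we get
$$
|\delta|\asymp\sqrt s,\qquad \varphi(t+1)=\varphi(t)+m\pi. \tag{5}
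$$
Thus $\delta(t+1)=-\delta(t)$, and $\sigma=(1\;2)$. ∎

**Proof of (b).** The vectors $v_j(t+1)$ and $v_{\sigma(j)}(t)$ are unit eigenvectors for the same simple eigenvalue of $B(t)$. Hence
$$
v_j(t+1)=e^{i\alpha_j(t)}v_{\sigma(j)}(t)
$$
with $\alpha_j$ real and $C^1$. Differentiate, and compare the coefficients of $v_{\sigma(j)}(t)$:
$$
P_{jj}(t+1)=i\dot\alpha_j(t)+P_{\sigma(j)\sigma(j)}(t).
$$
The diagonal of $P$ is real, so $\dot\alpha_j=0$. For the same reason, Liouville's formula gives
$$
\operatorname{sgn}(\sigma)\,e^{i\sum_j\alpha_j}=\frac{\det V(1)}{\det V(0)}=\exp\int_0^1\operatorname{tr}P\,dt>0. \tag{6}
$$
A positive number of modulus one equals $1$. As $\operatorname{sgn}\sigma=-1$, the phases sum to $\pi$ modulo $2\pi$. ∎

**Proof of (c).** The estimates leading to (2) are uniform in $t$ and in the choice of frame.

If $f$ is $C^1$ near $0$, then $\frac{d}{dt}f(s\gamma(t))=O(s)$. This applies to $A$, to $\operatorname{tr}E=\lambda_1+\lambda_2$ and to $\Delta=\delta^2$. It also applies to the simple eigenvalues $\lambda_3,\dots,\lambda_n$, which are $C^1$ near $0$ by the implicit function theorem. Together with (5), this gives
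$$
\dot B=O(s),\qquad \dot\delta=O(\sqrt s),\qquad \dot\lambda_{1,2}=\pm\tfrac12\dot\delta+O(s),\qquad \dot\lambda_j=O(s)\quad(j\ge3).
$$
All eigenvalue gaps other than $|\delta|$ are bounded below, because the discs are disjoint.

For $j\ge3$, both $\omega_j$ and the bound in (4) are $O(s)$, so $\dot v_j=O(s)$. Therefore $e^{i\alpha_j}=v_j(0)^*v_j(1)=1+O(s)$.

For $j=1,2$, the bound in (4) is $O(s/|\delta|)=O(\sqrt s)$, and
$$
\omega_j=\operatorname{Im}\frac{\dot\delta}{2\delta}+O(\sqrt s)=\frac{\dot\varphi}{2}+O(\sqrt s).
$$
The lemma thus says that $e^{i\varphi/2}v_j$ has derivative $O(\sqrt s)$. Integrating over $[0,1]$ and using (5), we get
$$
v_j(1)=\eta\,v_j(0)+O(\sqrt s)\quad(j=1,2),\qquad \eta=e^{-im\pi/2}\in\{i,-i\}. \tag{7}
$$
Since $e^{i\alpha_1}=v_2(0)^*v_1(1)$ and $e^{i\alpha_2}=v_1(0)^*v_2(1)$, this proves (2).

Finally, the real parts of (2) give $|\cos\alpha_j|=|\operatorname{Im}\beta|+O(\sqrt s)$ for $j=1,2$. The imaginary parts give $\sin\alpha_1=\sin\alpha_2+O(\sqrt s)$. These two facts prove the assertion about (3). ∎

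## 4. The normalisations in [1]

This section is not needed for the proof. It confirms that the theorem has the full strength of the statements in [1], which leave two normalisations implicit.

Both are necessary. Take $A(\xi)=\begin{pmatrix}0&1\\ \xi&0\end{pmatrix}$ and $\gamma(t)=e^{2\pi it}$. The unit eigenvectors
$$
v_{1,2}(t)=\frac{e^{-i\pi t/2}}{\sqrt{1+s}}\begin{pmatrix}1\\ \pm\sqrt s\,e^{i\pi t}\end{pmatrix}
$$
satisfy $\dot v_1=-\frac{i\pi}2v_2$ and $\dot v_2=-\frac{i\pi}2v_1$. They form a transported frame with $\alpha_1=\alpha_2=-\pi/2$.

Now multiply $v_2$ by a constant $\kappa\ne0$. The column lengths stay constant and the diagonal of $P$ is unchanged. But the nonzero entries of $V(t)^{-1}V(t+1)$ become $-i/\kappa$ and $-i\kappa$. So (b) requires $\|v_1\|=\|v_2\|$, and (3) requires a convention on the initial phases.

**Lengths.** Dividing each column by its constant length changes neither the diagonal of $P$ nor any phase. Hence the unit lengths in (1) lose no generality.

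**Initial phases.** The proof of [1, Theorem 2.22] fixes these through hypothesis (iii) of [1, Theorem 2.18]. Let $\begin{pmatrix}a&b\\c&-a\end{pmatrix}$ be the traceless part of $E$. The frame starts at positive multiples of the eigenvectors $(a\pm\delta/2,\;c)^{\mathsf T}$, evaluated at $s\gamma(0)$. For $n>2$, the first two columns of $T$ carry these vectors into $\mathbb C^n$.

Write the resulting vectors as $p\pm q$, where $p$ comes from $(a,c)^{\mathsf T}$ and $q$ from $(\delta/2,0)^{\mathsf T}$. Then $\|q\|\asymp\sqrt s$, and there are two cases.

- If $c\neq0$ at the cuspidal point, then $\|p\|\asymp1$.
- If $c=0$ there, then $a=0$ there too, because $a^2+bc=\Delta/4$. So $\|p\|=O(s)$.

In both cases one of $\|p\|,\|q\|$ is $O(\sqrt s)$ times the other. Therefore
$$
|\operatorname{Im}\beta|\le\frac{2\|p\|\,\|q\|}{\|p+q\|\,\|p-q\|}=O(\sqrt s),
$$
and (3) holds for the frames of [1]. A simpler convention, always available, is to multiply $v_2$ by a constant phase that makes $\beta$ real.

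## 5. Remarks

1. For $n=2$, the proof of [1, Theorem 2.13] shortens further, since $\Delta$ is defined on all of $\Omega$. The loop $\delta^2=\Delta\circ\gamma$ is homotopic in $\mathbb C\setminus\{0\}$ to $J\gamma$, through $s^{-1}\Delta(s\gamma)$. So $\delta$ changes sign after one period, and the proof of (b) finishes the argument.

2. The rate in (7) is sharp. In the example of Section 4, $\eta=-i$ and $\|v_1(1)-\eta v_1(0)\|=2\sqrt{s/(1+s)}$.

3. If the spectrum is simple throughout $\Omega$, the same proof applies with every index treated as $j\ge3$. It gives $\sigma=\mathrm{id}$, $\sum_j\alpha_j\equiv0$ and $\alpha_j=O(s)$, the last two modulo $2\pi$. This recovers [1, Theorems 2.15 and 2.21], where the sum is stated only modulo $\pi$.

## References

Statement numbers in [1] and [5] refer to the arXiv versions.

[1] L. Dieci and A. Pugliese, *Generic cuspidal points and their localization*, arXiv:2507.15762 (2025); accepted in SIAM J. Matrix Anal. Appl.

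[2] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976, Chapter II.

[3] C. Dembowski et al., *Experimental observation of the topological structure of exceptional points*, Phys. Rev. Lett. 86 (2001), 787–790.

[4] A. A. Mailybaev, O. N. Kirillov and A. P. Seyranian, *Geometric phase around exceptional points*, Phys. Rev. A 72 (2005), 014104; arXiv:quant-ph/0501040.

[5] R.-Y. Zhang, X. Cui, W.-J. Chen, Z.-Q. Zhang and C. T. Chan, *Symmetry-protected topological exceptional chains in non-Hermitian crystals*, Commun. Phys. 6 (2023), 169; arXiv:2204.08052.

[6] A. Graf and F. Piéchon, *Berry curvature and quantum metric in N-band systems: an eigenprojector approach*, Phys. Rev. B 104 (2021), 085114; arXiv:2102.09899.
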